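\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Ohmic friction freezes the dynamic compressibility of pinned quantum crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the real-time linear response of a quantum elastic medium pinned by
quenched disorder and coupled to an Ohmic bath, without any mean-field
approximation. In every dimension, and for arbitrarily weak disorder and
friction, we prove that (i) the static compressibility is that of the pure
crystal; (ii) at low temperature and long wavelength the dynamic
compressibility stays an arbitrarily small fraction of it, for times up to
any prescribed power of $1/T$. The infrared regulator is removed together
with the wavevector. The discrepancy predicted by variational theory thus
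survives tunneling and activation. In a finite sample at $T=0$ it disappears
if the bath is removed.
\end{abstract}
\maketitle

A glass responds to a perturbation either by deforming the metastable state
it occupies or by moving to another one. Thermodynamics counts both
processes, while an experiment of finite duration may see only the first.
Cooling suppresses the second process in a classical glass. In pinned Wigner
crystals and charge density waves, tunneling could keep it alive down to zero
temperature.

The compressibility displays the problem sharply. The replica variational
method gives the pure value at zero Matsubara frequency, and a vanishing
long-wavelength value at all other frequencies~\cite{GL}. Cugliandolo,
Giamarchi and Le Doussal~\cite{CGL} solved the real-time dynamics with an
Ohmic bath in the same approximation. They found a compressibility that
vanishes at times short compared with the age of the sample. They also noted
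that mean-field theory misses transitions between metastable states, and left
the effect of quantum transitions open. A later functional renormalization
group study in $d=1$, without a bath, includes tunneling and argues for a
self-energy that is discontinuous at zero frequency. Its truncation cannot
confirm this at the lowest frequencies~\cite{DD}. Theories of quantum
creep~\cite{creep} address the response to a finite drive. We know of no
controlled result on the discrepancy in finite dimension.

In this Letter we prove that, with an Ohmic bath, the discrepancy is a
property of the model itself. The mechanism is familiar. Strong friction
stops tunneling~\cite{Schmid}, and a large rigid cluster feels strong
friction even if each site feels little, as in the theory of smeared
transitions~\cite{smear}. Two steps are new. We show that such clusters
freeze inside a glassy medium whose state is not known. We then show that
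they suppress essentially the \emph{whole} long-wavelength response, however
rare they are.

We put the model of Ref.~\cite{CGL} on a periodic lattice $\Lambda$ of $L^d$
sites, with its bath~\cite{CL} written out:
\begin{equation}\label{H}
H=\sum_x\frac{\Pi_x^2}{2\rho_m}+\frac12u\cdot Ku
-\sum_x{\rm Re}\,\big(\xi_x^*e^{2\pi iu_x}\big)
+\sum_{x,j}\Big[\frac{\nu_j^2\,\pi_{xj}^2}{2k_j}+\frac{k_j}2(y_{xj}-u_x)^2\Big].
\end{equation}
Here $K=-c\nabla^2+m^2$, where $m$ is an infrared regulator, and the $\xi_x$
are independent centered complex Gaussians of variance $\Delta$. We set
$\hbar$, $k_B$, the lattice spacing and the crystal period to one. The bath
has finitely many oscillators per site, and we require only
\begin{equation}\label{ohm}
\sum_{j:\ \nu\le\nu_j<2\nu}k_j\ \ge\ \eta\nu\qquad\text{for } T\le\nu\le\Omega/2 .
\end{equation}
Every fine enough discretization of an Ohmic bath with friction $2\eta$ and
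cutoff $\Omega$ qualifies. Our bounds are uniform over such baths, so they
pass to the continuum.

We write $\langle\cdots\rangle$ and $\overline{\cdots}$ for thermal and
disorder averages. The average of a path over imaginary time is $[O]$, and
its average over an interval $I$ is $[O]_I$. The static susceptibility is
$\chi(O,O')=\beta\,\Cov([O],[O'])$, with $\chi(O)=\chi(O,O)$. Let $\chi_t(O)$
be the linear response of $O$, starting from equilibrium, a time $t$ after a
term proportional to $-O$ is added to $H$. As in Ref.~\cite{CGL} the density
is $-\rho_0\nabla u$, so the dynamic compressibility is
\begin{equation}
\kappa(q,t)=\frac{\rho_0^2q^2}{L^d}\sum_{f=\cos q\cdot x,\ \sin q\cdot x}
\overline{\chi_t(f\cdot u)} ,
\end{equation}
where $q^2$ stands for $\sum_i4\sin^2(q_i/2)$. The static compressibility
$\kappa_{\rm st}$ has $\chi$ in place of $\chi_t$. By the tilt symmetry
recalled below,
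\begin{equation}\label{static}
\kappa_{\rm st}(q)=\frac{\rho_0^2q^2}{cq^2+m^2}
\end{equation}
at every temperature.

Our result is the following. {\it Fix $d\ge1$ and any positive
$c,\rho_m,\Delta,\eta,\Omega$. For every $\epsilon>0$ and $N\ge1$ there are
$m_0,T_0>0$ such that
\begin{equation}\label{main}
0\le\kappa(q,t)\le\epsilon\,\frac{\rho_0^2q^2}{m^2}
\qquad\text{for } 0\le t\le T^{-N},
\end{equation}
for all $q$, $0<m\le m_0$, $0<T\le T_0$, $L\ge1/m$, and all baths obeying
(\ref{ohm}).}

The regulator can be made negligible against the elastic energy. Fix $N$, let
$\epsilon(m)\downarrow0$ be admissible in (\ref{main}), and take
$m=|q|\,\epsilon(|q|)^{1/4}$, so that $m/|q|\to0$. Then
\begin{equation}\label{limits}
\lim_{q\to0}\kappa_{\rm st}(q)=\frac{\rho_0^2}{c},\qquad
\lim_{q\to0}\ \limsup_{T\to0}\ \limsup_{L\to\infty}\ \sup_{t\le T^{-N}}\kappa(q,t)=0 .
\end{equation}
These are the two conflicting values of Refs.~\cite{GL,CGL}.

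A two-level system with a random bias shows what has to be proved. At $T=0$
its mean static susceptibility comes from samples close to a level crossing.
Any tunneling amplitude, however small, makes this response available at long
enough times. Large barriers are therefore not sufficient, and one must show
that tunneling stops.

We shall use three exact properties of (\ref{H}). The first is the
statistical tilt symmetry~\cite{STS}. Translating each $u_x$ and its bath by
$\psi_x$ gives the unitary equivalence
\begin{equation}\label{tilt}
H(\xi)-K\psi\cdot u\ \simeq\ H(\xi^\psi)-\tfrac12\psi\cdot K\psi,\qquad
\xi^\psi_x=\xi_xe^{-2\pi i\psi_x},
\end{equation}
and $\xi^\psi$ has the law of $\xi$. Let $a(\xi)$ be bounded and invariant
under $\xi\to\xi^{s\psi}$ for all real $s$. Differentiating
$\overline{a\langle f\cdot u\rangle}$ with respect to the force $sK\psi$ gives
\begin{equation}\label{sts}
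\overline{a\,\chi(f\cdot u,K\psi\cdot u)}=\overline a\ f\cdot\psi .
\end{equation}
In particular $\overline{\chi(u_x,u_{x'})}=G(x-x')$ with $G=K^{-1}$, which is
(\ref{static}). For $L\ge1/m\ge1$ the lattice Green function obeys the
standard bounds
\begin{equation}\label{green}
0\le G(x)\le Cm^{-1}e^{-c'm|x|},\qquad
|\nabla^kG(x)|\le C(1+|x|)^{2-d-k}e^{-c'm|x|}\quad(k=1,2).
\end{equation}
Throughout, $C$ and $c'$ are positive constants independent of $m,T,L,q,t$
and of the bath.

The second property is the spectral representation
$\chi_t(O)=\int(1-\cos\omega t)\,d\mu(\omega)$. The measure $\mu$ is
positive, with total mass $\chi(O)$ and second moment
$\langle[O,[H,O]]\rangle$. Hence $\chi_t$ is a positive quadratic form and
\begin{equation}\label{spec}
\chi_t(O)\le2\chi(O),\qquad
\chi_t(O)\le\tfrac12t^2\big\langle[O,[H,O]]\big\rangle .
\end{equation}
The second bound gives $\kappa(q,t)\le\rho_0^2q^2t^2/2\rho_m$. This proves
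(\ref{main}) when $m^2\le2\rho_m\epsilon T^{2N}$, so we may assume
$m\ge c'T^N$. We also take $\epsilon\le1/10$.

Third, all couplings in the path integral over $(u,y)$ are ferromagnetic, so
increasing functionals are positively correlated~\cite{FKG}. It follows that
\begin{equation}\label{fkg}
|\Cov(O_1,O_2)|\le\Cov(Z_1,Z_2)\quad\text{if all of } Z_i\pm O_i
\text{ are increasing.}
\end{equation}

We now construct the clusters. Let $B$ be a cube of $n$ sites centered at the
origin, $Q$ the concentric cube of side $2R+1$, and $B_b,Q_b$ their
translates by $b$. Put $2\pi\theta_b=\arg\xi_b$. We call $b$ \emph{marked},
and write $1_b=1$, if
\begin{equation}\label{mark}
|\xi_x-Ae^{2\pi i\theta_b}|\le|Q|^{-2}\ \text{ on } B_b,\qquad
|\xi_x|\le|Q|^{-2}\ \text{ on } Q_b\setminus B_b .
\end{equation}
This describes a strongly pinned core in an almost clean shell. The event has
probability $p>0$, and it is invariant under $\xi\to\xi^\psi$ when $\psi$ is
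constant on $B_b$.

Suppose the origin is marked and write $\theta=\theta_0$. Let
$\delta(u)=\sum_{x\in B}\dist(u_x-\theta,\mathbb Z)$. Let $\Theta(u)$ be the
largest gap between consecutive values when the $u_x$, $x\in B$, are sorted.
Set $W=\delta+\Theta$ and $U=n^{-1}\sum_{x\in B}u_x$. Then
\begin{equation}\label{W}
\dist(U-\theta,\mathbb Z)\le W,\qquad |u_x-U|\le nW\quad(x\in B).
\end{equation}
For the first bound, either all the $u_x-\theta$ have the same nearest
integer, or $\delta+\Theta\ge1$.

Given $n$ and $\sigma>0$, we shall choose $A$ and $R$ and single out a class
of marked sites, called \emph{locked}. A marked site is locked with
probability at least $1-\epsilon$, and the class is invariant under uniform
rotations of $\xi$. If the origin is locked, then for small $m$ and $T$ the
free energy satisfies
\begin{equation}\label{lock}
F(H-\gamma W)\ge F(H)-\sigma,\qquad \gamma=c/6 .
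\end{equation}
It is essential that $\gamma$ does not depend on $n$.

For a density matrix $\varrho$, let
$\cE(\varrho)={\rm Tr}\,\varrho H-TS(\varrho)-F(H)\ge0$. By the Gibbs
variational principle, (\ref{lock}) says that
$\gamma\langle W\rangle_\varrho\le\cE(\varrho)+\sigma$ for every $\varrho$.
We prove this by measuring and then translating. Given $I$ real functions with
$\sum_i\zeta_i(u)^2=1$, let $p_i={\rm Tr}\,\varrho\zeta_i^2$ and
$\varrho_i=\zeta_i\varrho\zeta_i/p_i$. The identity
$\sum_i\zeta_iH\zeta_i=H+\sum_i|\nabla\zeta_i|^2/2\rho_m$ and the entropy
bound $S(\varrho)\le\sum_ip_iS(\varrho_i)+\ln I$ give
\begin{equation}\label{ims}
\sum_ip_i\cE(\varrho_i)\le\cE(\varrho)
+\frac1{2\rho_m}\Big\langle\sum_i|\nabla\zeta_i|^2\Big\rangle_\varrho+T\ln I .
\end{equation}
Translating the sites and their baths by $\phi$ changes only the pinning
energy and the elastic energy, the latter by
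$K\phi\cdot u+\frac12\phi\cdot K\phi$. No translation can lower the energy of
$\varrho_i$ by more than $\cE(\varrho_i)$. The same holds on average for a
randomly chosen translation.

First measure $u_x-\theta$ modulo one, for one $x\in B$, with resolution
$1/I$ and $I=\lceil A^{1/4}\rceil$. The gradient term in (\ref{ims}) is at
most $CI^2$. On the outcome $s\in[0,1)$, translate $u_x$ by $-s$ with
probability $1-s$, and by $1-s$ otherwise. The mean translation is zero, so
the mean elastic cost is at most $K_{xx}/8$, whatever the force on the site.
The site ends within $1/I$ of the bottom of a well. Therefore
$A\langle1-\cos2\pi(u_x-\theta)\rangle_\varrho\le\cE(\varrho)+C\sqrt A$. Since
$1-\cos2\pi s\ge8\,\dist(s,\mathbb Z)^2$,
\begin{equation}\label{wells}
\langle\delta\rangle_\varrho\le CA^{-1/4}\,\big(1+\cE(\varrho)\big).
\end{equation}
Here, and until (\ref{lock}) is proved, $C$ may depend on $n$ but not on $A$
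or $R$.

Next we remove steps from the core. Choose a smooth $\zeta$, equal to one on
$[-\frac13,\frac13]$ and supported in $[-\frac23,\frac23]$, with
$\sum_{z\in\mathbb Z}\zeta(s-z)^2=1$. For $z\in\mathbb Z^B$ put
$\zeta_z=\prod_{x\in B}\zeta(u_x-\theta-z_x)$. On its support,
$\sum_x|u_x-\theta-z_x|\le2\delta$ and $\Theta(u)\le\Theta(z)+4\delta$. Let
$D(z)$ be the set of sites lying above the largest gap of $z$, with ties
broken by a fixed rule, and let $D(z)=\emptyset$ if $z$ is constant. We
measure $D$, using $\zeta_D^2=\sum_{z:D(z)=D}\zeta_z^2$. There are at most
$2^n$ outcomes, and $\sum_D|\nabla\zeta_D|^2\le C\delta$.

For $v\in\mathbb R^B$, let $\phi_v$ equal $v$ on $B$, vanish outside $Q$, and
solve $K\phi_v=0$ in between. Then $K\phi_v=Jv$ on $B$ and
$\phi_v\cdot K\phi_v=v\cdot Jv$, where $J$ is a Schur complement of $K$. Its
entries are bounded by $K_{xx}$. It has the form
$J={\cal L}+{\rm diag}(\lambda_x)$, where $\lambda_x>0$ and ${\cal L}$ is the
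Laplacian of a network on $B$ with conductance at least $c$ on each lattice
bond. Write $\lambda(D)=\sum_{x\in D}\lambda_x$ and $D'=B\setminus D$.

On the outcome $D\neq\emptyset$ we translate by $\phi_v$. We take $v=-1_D$
with probability $\lambda(D')/\lambda(B)$, and $v=+1_{D'}$ otherwise. The
pinning energy is unchanged on $B$, and changes by at most $2/|Q|$ in the
shell. If $v_D$ is the mean of $v$, then
\begin{equation}
K\phi_{v_D}=j_D-s_D,\qquad j_D=Jv_D,\qquad \sum_{x\in B}(j_D)_x=0,
\end{equation}
where $s_D$ is supported just outside $Q$. The variable $Y_D=s_D\cdot u$
measures the strain imposed by the surroundings.

In the mean elastic cost, replace $j_D\cdot u$ by $j_D\cdot z$, with an error
at most $C\delta$. Let $\Sigma\ge c$ be the total conductance between $D$ and
$D'$. Across each of these links $z$ drops by at least $\Theta(z)\ge1$. The
contribution of ${\cal L}$ is thus at most
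$-\Sigma\,(\Theta(z)-\frac12)\le-c\,\Theta(z)/2$. The contribution of the
$\lambda_x$ is at most
\begin{equation}
\frac{\lambda(D)\lambda(D')}{\lambda(B)}
\Big(1-\min_Dz+\max_{D'}z\Big)\le0 .
\end{equation}
On the support of $\zeta_D$ the mean change of energy is therefore at most
\begin{equation}\label{gain}
-\tfrac c2\Theta(u)+C\delta(u)-Y_D+2/|Q| .
\end{equation}
This also holds for $D=\emptyset$, with no translation and $Y_\emptyset=0$.

We call the origin locked if $F(H+Y_D)\ge F(H)-\sigma$ for every $D$, both
for $\xi$ and for all its uniform rotations. In that case
$-\langle Y_D\rangle_{\varrho_D}\le\cE(\varrho_D)+\sigma$. Summing
(\ref{gain}) over outcomes and using (\ref{ims}) and (\ref{wells}), we find
\begin{equation}
\tfrac c2\langle W\rangle_\varrho\le2\cE(\varrho)
+CA^{-1/4}\big(1+\cE(\varrho)\big)+\sigma+2nT\ln2+2/|Q| .
\end{equation}
For large $A$ and $R$ and small $T$ the right side is at most
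$3\cE(\varrho)+3\sigma$. This is (\ref{lock}).

It remains to show that most marked sites are locked. We use an Imry--Ma
estimate at each length scale, in the manner of Refs.~\cite{AW,DEHP}. Take
$m\le1/R$ and write $s_D=K\psi$. The function $\psi=Gj_D-\phi_{v_D}$ solves
$K\psi=0$ in $Q$ and equals the dipole field $Gj_D$ outside. A smooth dyadic
partition of unity splits it as $\psi=\sum_r\psi_r$, with $r=R,2R,4R,\dots$
Each $\psi_r$ is supported on at most $Cr^d$ sites, and $\psi_R=\psi$ on a
neighborhood of $Q$. By (\ref{green}),
\begin{equation}
\psi_r\cdot K\psi_r\le Cr^{-d} .
\end{equation}
For $r=R$ this uses the fact that $\psi_R$ minimizes the energy given its
values outside $Q$.

Put $t_r=r^{3d/4}$, so that $\sum_r1/t_r\le1$ for large $R$. Concavity of $F$
and (\ref{tilt}) give
\begin{equation}
F(H)-F(H+Y_D)\le\sum_r\Big(\frac{|F(\xi)-F(\xi^{-t_r\psi_r})|}{t_r}
+Ct_rr^{-d}\Big).
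\end{equation}
Condition on $\xi$ in $Q$. Undoing the rotation inside $Q$ changes $F$ by at
most $2nA+2$. The two configurations then differ on at most $Cr^d$ sites
outside $Q$, where they have the same law. Given all other sites, the two free
energies have equal means. Their variances are at most $Cr^d$, by the Gaussian
Poincar\'e inequality and $|\partial F/\partial\xi_x|\le1$. The conditional
mean of the right side is thus at most $C(R^{-d/4}+AR^{-3d/4})$.

Uniform rotations need no further probabilistic estimate. By (\ref{tilt}),
rotating by $w\in[0,1]$ amounts to applying the force $m^2w$ to every site and
subtracting $w$ from $u$. Under this force each $\langle u_x\rangle$ increases
with $w$, by (\ref{fkg}), and its total increase is exactly one. The same is
true with any multiple of $Y_D$ added to $H$. Hence $F(H+Y_D)-F(H)$ changes by
at most $\|s_D\|_1$ under rotation.

To bound this norm, take boundary data with $|v|\le1$, and let $\tilde v$ be
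their extension solving $K\tilde v=0$ in $Q$. Then
$s_D\cdot v=j_D\cdot\tilde v$. Since $j_D$ has zero sum and
$|\nabla\tilde v|\le C/R$ on $B$, we get $\|s_D\|_1\le C/R$. By Markov's
inequality, a marked site is locked with probability at least $1-\epsilon$
once $R$ is large.

We turn to the time evolution of a locked cluster. We choose
$\sigma=\gamma\epsilon/32n$, with $n$ to be fixed below. H\"older's inequality
for traces turns (\ref{lock}) into
\begin{equation}\label{hold}
\Big\langle\exp\Big(\gamma\int_IW\,d\tau\Big)\Big\rangle\le e^{\sigma|I|}
\end{equation}
for every finite union $I$ of imaginary-time intervals.

We also need Gaussian domination~\cite{GD}, here in the time direction. Shift
the sites of $B$ and their baths by a periodic $h(\tau)$ in the kinetic terms
only. This inserts unitary translations between the factors $e^{-d\tau H}$, so
by H\"older's inequality it cannot increase the partition function.
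Integrating out the bath replaces the kinetic term by the kernel
\begin{equation}
\Gamma(\omega)=\rho_m\omega^2+\sum_j\frac{k_j\omega^2}{\omega^2+\nu_j^2}
\ \ge\ \eta_0|\omega|,\qquad \eta_0=\min(\eta/4,\rho_m\Omega),
\end{equation}
where the inequality holds at Matsubara frequencies by (\ref{ohm}). Taking
$h=-\Gamma^{-1}\varphi/n$, we obtain for every $\varphi$ of zero mean
\begin{equation}\label{gd}
\big\langle e^{\int\varphi U}\big\rangle\le e^{\varphi\cdot\Gamma^{-1}\varphi/2n}.
\end{equation}

We use two bounds on the exponent. If $\varphi=\dot\Psi$, the inertial term
gives $\varphi\cdot\Gamma^{-1}\varphi\le\|\Psi\|_2^2/\rho_m$. The friction
gives $v\cdot\Gamma v\ge(\eta_0/2\pi)\iint(v(\tau)-v(\tau'))^2/|\tau-\tau'|^2$.
By the Cauchy--Schwarz inequality, any variable
$\Phi=\iint w(\tau,\tau')\,(U(\tau)-U(\tau'))$ then satisfies
\begin{equation}\label{cert}
{\rm Prob}(\Phi\ge s)\le\exp\Big(-\frac{n\eta_0s^2}{4\pi\|w\|^2}\Big),\qquad
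\|w\|^2=\iint w^2|\tau-\tau'|^2 .
\end{equation}
Neither (\ref{hold}) nor (\ref{cert}) requires knowing the state of the
surroundings.

The next step is an induction on time scales, related to those used for the
$1/r^2$ chain~\cite{FS,DGT}. Blocks of level $0$ have length
$\tau_0\in[\tau_*,2\tau_*]$. A block of level $i+1$ consists of $\ell_i$ blocks
of level $i$, with $\ell_{i+1}=\ell_i^2$. A \emph{link} is a pair of
consecutive blocks of the same level. It is \emph{good} if both block averages
of $U-\theta$ lie within $\epsilon_i$ of the same integer. Here
$\epsilon_0=\epsilon/4$ and
$\epsilon_{i+1}=\epsilon_i+450\,\ell_i^{-1/2}\ln\ell_i$. We take $\ell_0$ large,
so that in particular all $\epsilon_i\le\epsilon/2$. We claim that, for any
prescribed $P\ge3$ and suitable $\tau_*$ and $n$,
\begin{equation}\label{ind}
{\rm Prob}\big(M\text{ given disjoint links of level } i\text{ are all bad}\big)
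\le\ell_i^{-PM}\qquad(M\ge1).
\end{equation}
In its proof, constants do not depend on $\ell_i$, $\tau_*$ or $n$.

Consider a bad link $I$ of level $0$. By (\ref{W}), either
$[W]_I\ge\epsilon/16$, or the average of $|U(\tau)-U(\tau')|$ over $I\times I$
is at least $\epsilon/16$. By (\ref{hold}), the first alternative occurs on
$M'$ given disjoint links with probability at most
$e^{-\gamma\epsilon\tau_0M'/16}$. For the second, Jensen's inequality reduces
the exponential moment to that of one fixed pair of times in each link. We sum
over the signs of the increments and use (\ref{gd}) with the inertial bound.
The resulting probability is at most
$(2e^{-c'n\epsilon^2/\tau_0})^{M'}$. One of the two alternatives holds on at
least $M/2$ of the links. Choosing first $\tau_*$ and then $n$ large gives
(\ref{ind}) for $i=0$.

Assume (\ref{ind}) at level $i$ and write $\ell=\ell_i$. Take a link of level
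$i+1$ that does not contain eight disjoint bad links of level $i$. It then
contains at most $14$ bad links, which cut its $2\ell$ blocks into at most $15$
runs. One of the $16$ intervals $(\ell^{k/32},\ell^{(k+1)/32}]$,
$0\le k\le15$, contains no run length. Denote its lower end by
$s\le\ell^{1/2}$. Each run is either short, with at most $s$ blocks, or long,
with more than $s\ell^{1/32}$. In a long run all block averages of $U-\theta$
lie within $\epsilon_i$ of one integer, which we call its label.

Suppose that all long runs have the same label, and that adjacent block
averages differ by less than $\ln\ell$. At most $15\ell^{1/2}$ blocks belong to
short runs, and each deviates from the label by at most $30\ln\ell$. The link
is then good.

If it is bad, one of two things must happen. Either two adjacent block
averages differ by at least $\ln\ell$, or two long runs with different labels
are separated by at most $15s$ blocks. In the second case, give the pair of
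blocks $(k,k')$, one from each run, the weight $|k-k'|^{-2}/Z$, where
\begin{equation}
Z=\sum_{k,k'}|k-k'|^{-2}\ \ge\ \ln\frac{s\ell^{1/32}}{2(15s+1)}\ \ge\ c'\ln\ell .
\end{equation}
The weighted difference of block averages has modulus at least $1/2$, and
$\|w\|^2\le4/Z$. In both cases, therefore, $\Phi\ge1/2$ for some $w$ supported
in the link, with $\|w\|^2\le C/\ln\ell$. This $w$ belongs to a fixed list of
at most $\ell^5$ functions.

For disjoint links the norms $\|w\|^2$ add. By (\ref{cert}), such a $w$ exists
in each of $M'$ given links with probability at most
$\ell^{(5-c'n\eta_0)M'}$. Among $M$ bad links of level $i+1$, at least half
are of this kind, or at least half contain eight disjoint bad links each. The
probability in (\ref{ind}) at level $i+1$ is thus at most
\begin{equation}
2^M\ell^{(5-c'n\eta_0)M/2}+2^M\big(2\ell^{1-P}\big)^{4M}\ \le\ \ell^{-2PM}
\end{equation}
for large $n$. This proves (\ref{ind}).

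Stop at the last level with $\tau_*\ell_i/\ell_0\le\beta^{1/2}$, and adjust
$\tau_0$ so that its blocks tile the time circle. At this level
$\ell_i\ge c'\beta^{1/4}$. Outside an event of probability $C\beta^{1-P/4}$,
all these blocks have averages within $\epsilon/2$ of $\theta+z$, for a single
integer $z$.

To pass to real time we need an operator that records $z$. The slow
oscillators of the bath provide one. Take $\Lambda_\beta\ge c'\ln\beta$
disjoint octaves between $\beta^{-7/8}$ and $\beta^{-3/4}$. For $\nu_j$ in an
octave $o$, let $w_j=k_j/(\Lambda_\beta\sum_{j'\in o}k_{j'})$, and let $w_j=0$
for all other $j$. Define
\begin{equation}
X=\frac1n\sum_{x\in B}\sum_jw_j\,y_{xj}.
\end{equation}
Given the path $u$, the variable $y_{xj}(0)$ is Gaussian with variance at most
$\nu_j/k_j$. Its mean is the average of $u_x$ against
$\frac12\nu_je^{-\nu_j|\tau|}$, periodized. Hence $X(0)=\int\Upsilon U$ plus
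an independent Gaussian, whose variance is at most $2/(n\eta\Lambda_\beta)$ by
(\ref{ohm}). This noise exceeds $1/10$ in modulus with probability at most
$2\beta^{-c'n\eta}$.

The kernel $\Upsilon$ is a probability density with
$\Upsilon\le\beta^{-3/4}$ and $|\dot\Upsilon|\le\beta^{-3/4}\Upsilon$. Subtract
from it its average on each top-level block. The blocks have length at most
$2\beta^{1/2}$, so the remainder is $\dot\Psi$ with
$\|\Psi\|_2^2\le C\beta^2\|\dot\Upsilon\|_2^2\le C\beta^{-1/4}$. By (\ref{gd}),
the remainder contributes more than $1/10$ in modulus with probability at most
$2e^{-c'\beta^{1/4}}$.

Finally, let $E=e\cdot u$, where $e$ is the equilibrium measure of $B$. This
is the probability vector on $B$ for which $Ge$ is constant on $B$; it is
nonnegative by the maximum principle. By (\ref{W}) and (\ref{hold}),
$|[E]-[U]|\le n[W]\le\epsilon/2$, except with probability $e^{-\sigma\beta}$.

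Set $N'=(4d+2)N+4$. We choose $P$, $\ell_0$, $\tau_*$, $n$, $A$ and $R$, in
this order, and then take $m$ and $T$ small. For a locked cluster we have shown
that, with thermal probability at least $1-T^{N'}$,
\begin{equation}\label{frozen}
|[E]-\theta-z|\le\epsilon\quad\text{and}\quad|X(0)-\theta-z|\le2/5
\quad\text{for one integer } z .
\end{equation}
Equations (\ref{hold}) and (\ref{gd}) also give the crude bound
$\langle([E]-X(0))^4\rangle\le C\beta^2$. From now on constants may depend on
all the parameters just chosen.

We now show that the rare clusters sample the response of the whole medium.
Let $E_b$, $U_b$ and $X_b$ denote the translates of $E$, $U$ and $X$, and put
$a_b=1-1_b/p$. We claim that, for any deterministic $f$ with $|f_b|\le1$,
\begin{equation}\label{sample}
\overline{\chi\Big(\sum_ba_bf_bE_b\Big)}\le CL^dm^{-3/2}.
\end{equation}
This is negligible against the static scale $L^dm^{-2}$.

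Pairs $b,b'$ with overlapping shells contribute at most
$CL^dG(0)\le CL^d/m$. For any other pair, $\overline{a_ba_{b'}}=0$. The
function $Ge_{b'}$ is constant on $B_{b'}$. Write it as $\psi+\psi'$, where
$\psi'$ equals $Ge_{b'}-(Ge_{b'})(b)$ on $B_b$ and vanishes elsewhere. Then
$\psi$ is constant on both cores, so (\ref{sts}) applies with $a=a_ba_{b'}$,
and the contribution of $\psi$ vanishes. For $\psi'$ we use the
Cauchy--Schwarz inequality and (\ref{sts}) with $a=1$:
\begin{equation}
\big|\overline{a_ba_{b'}\chi(E_b,E_{b'})}\big|
\le p^{-2}\,(e\cdot Ge)^{1/2}\,(\psi'\cdot K\psi')^{1/2}
\le Cm^{-1/2}\|\psi'\|_1 .
\end{equation}
By (\ref{green}), $\sum_{b'}\|\psi'\|_1\le C\|\nabla G\|_1\le C/m$. This
proves (\ref{sample}).

We can now bound the compressibility. Let $g_0$ be continuous, with
$g_0(0)=0$, slope $0$ within $\epsilon$ of the integers, and slope $1$
elsewhere. Let $g$ be smooth, with slope between $0$ and $10$, and equal to
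$g_0(z)$ within $2/5$ of each integer $z$. At marked sites that are not
locked, replace both functions by zero. Put
\begin{equation}
g_b=g(X_b-\theta_b),\qquad
h_b=[E_b]-\theta_b-g_0([E_b]-\theta_b),\qquad
r_b=g_0([E_b]-\theta_b)-[g_b].
\end{equation}
For $f=\cos q\cdot x$ or $\sin q\cdot x$ we have
$\sum_bf_bE_b=\hat e_q\,f\cdot u$, where $\hat e_q$ is the Fourier transform
of $e$. It is real by symmetry, and $|1-\hat e_q|\le C|q|$. Therefore
\begin{equation}\label{split}
f\cdot u=(1-\hat e_q)f\cdot u+\sum_ba_bf_bE_b
+\frac1p\sum_b1_bf_b\,(E_b-g_b)+\frac1p\sum_b1_bf_b\,g_b .
\end{equation}
We bound the static susceptibility of the first three terms, and the dynamic
response of the fourth.

The first term has mean susceptibility at most $CL^d$, by (\ref{sts}). The
second is covered by (\ref{sample}).

The fourth term depends only on bath coordinates, and each coordinate enters
at most $n$ of the $g_b$. Since $\sum_jw_j^2\nu_j^2/k_j\le C$, its double
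commutator with $H$ is at most $C\sum_b1_b\,g'(X_b-\theta_b)^2$. By
(\ref{frozen}) this has expectation at most $CL^dT^{N'}$. By (\ref{spec}), its
response at times $t\le T^{-N}$ is at most $CL^d$.

Up to a constant, the time average of the third term is
${\cal H}_f+{\cal R}_f$, where ${\cal H}_f=p^{-1}\sum_b1_bf_bh_b$ and
${\cal R}_f=p^{-1}\sum_b1_bf_br_b$. At a locked site,
$g_0([E_b]-\theta_b)$ and $g_b(\tau=0)$ coincide on the event (\ref{frozen}).
They always differ by at most $C+|[E_b]-X_b(0)|$. Invariance under time
translations, Jensen's inequality and the fourth moment bound give
$\chi(r_b)\le CT^{N'/2-2}$.

For disjoint cores we also apply (\ref{fkg}) to $r_b$ and $r_{b'}$, with
$Z_b=[E_b]+10[X_b]$. Given $u$, the variable $[X_b]$ equals $[U_b]$ plus a
noise that is independent between disjoint cores. Equations (\ref{sts}) and
(\ref{green}) then give
$\overline{1_b1_{b'}|\chi(r_b,r_{b'})|}\le Cm^{-1}e^{-c'm|b-b'|}$. Taking the
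geometric mean of the two bounds and using $m\ge c'T^N$, we find
\begin{equation}
\overline{\chi({\cal R}_f)}\le CL^d\,T^{N'/4-1}m^{-d-1/2}\le CL^d .
\end{equation}

It remains to treat ${\cal H}_f$. Both $h_b$ and $[E_b]-h_b$ are increasing.
Let ${\cal H}_1$ correspond to $f=1$, and put $S=\sum_xu_x$. By (\ref{fkg}),
\begin{equation}
\chi({\cal H}_f)\le\chi({\cal H}_1)
\le\chi\Big({\cal H}_1,\ p^{-1}\sum_b1_bE_b\Big)
=\chi({\cal H}_1,S)-\chi\Big({\cal H}_1,\sum_ba_bE_b\Big).
\end{equation}
The Cauchy--Schwarz inequality yields
$\chi({\cal H}_1)\le2\chi({\cal H}_1,S)+\chi(\sum_ba_bE_b)$.

Now apply the uniform force $m^2w$, keeping the function $h_b$ fixed. The
derivative of $\langle h_b\rangle$ with respect to $w$ is $m^2\chi(h_b,S)$. By
(\ref{tilt}), this equals the same quantity evaluated without force in the
rotated sample $\xi^w$. At $w=1$ the state has simply been translated by one
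period. Thus $\langle h_b\rangle$ has increased by $2\epsilon$ if $b$ is
locked, and by $1$ if it is not. The law of $\xi$, the marks and the locked
class are all invariant under uniform rotation. Averaging over $w\in[0,1]$
therefore gives
\begin{equation}
\overline{1_b\,\chi(h_b,S)}\le\frac{p\,(2\epsilon+\epsilon)}{m^2},\qquad
\overline{\chi({\cal H}_f)}\le L^d\Big(\frac{6\epsilon}{m^2}+Cm^{-3/2}\Big).
\end{equation}
The small probability $p$ has cancelled from the leading term.

Inserting these bounds in (\ref{split}) and using (\ref{spec}), we obtain
\begin{equation}
\kappa(q,t)\le\rho_0^2q^2\Big(\frac{C_0\,\epsilon}{m^2}+Cm^{-3/2}\Big),
\qquad t\le T^{-N},
\end{equation}
where $C_0$ is a pure number. Taking $m_0$ small and renaming $\epsilon$
proves (\ref{main}).

The result can be restated in frequency. The response at imaginary frequency
$s>0$ is $s\int_0^\infty e^{-st}\kappa(q,t)\,dt$, and
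$\kappa(q,t)\le2\kappa_{\rm st}$ at all times. Up to a term
$2e^{-1/T}\kappa_{\rm st}$, the bound (\ref{main}) therefore holds for all
$s\ge T^{N-1}$. For $N\ge2$ this includes the first Matsubara frequency
$2\pi T$. The jump between the zeroth and first Matsubara frequencies, obtained
in Ref.~\cite{GL} from replica symmetry breaking, is thus present in the exact
dissipative model.

Friction cannot be dropped from the statement. Without a bath, a finite sample
has a nondegenerate ground state. At $T=0$ the measure $\mu$ then has no atom
at $\omega=0$, and (\ref{static}) still follows from (\ref{tilt}). By monotone
convergence, the mean response $\overline{\int\omega^2(\omega^2+s^2)^{-1}d\mu}$
tends to its static value as $s\to0$. With any $\eta>0$, on the other hand,
(\ref{main}) applies to the same sample, once $m$ is small and $L\ge1/m$. The
smaller the friction, the larger the clusters that freeze, and the smaller the
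$m_0$ that the proof requires.

The argument has definite limits. It concerns the response from equilibrium,
which is the regime of infinite waiting time in Ref.~\cite{CGL}. It does not
describe the aging crossover after a quench. The regulator is removed together
with $q$, and we have not treated $m\to0$ at fixed $q$. We prove that the
dynamic stiffness is much larger than $m^2$, but not that it stays of order one
as in mean-field theory. The thresholds $m_0$ and $T_0$ supplied by the proof
are extremely small. Finally, (\ref{fkg}) relies on the displacement being a
scalar, as it is in Ref.~\cite{CGL}.

Within these limits, neither tunneling nor activation restores the
thermodynamic compressibility on any time scale that is a power of $1/T$. In a
pinned crystal with Ohmic damping, a compressibility measured at low
temperature can thus lie far below its thermodynamic value even when the sample
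has stopped aging.

\end{document}
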